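\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CG}{\mathcal{C}^G(M)}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\title[A Short Construction of $G$-Invariant Minimal Hypersurfaces]{A Short Min-max Construction of $G$-Invariant Minimal Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^{n+1}$, $3\leq n+1\leq 7$, be a closed Riemannian manifold on which a compact Lie group $G$ acts isometrically with cohomogeneity at least $3$.
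We give a short proof of T.~Wang's theorem that $M$ contains a closed smooth embedded $G$-invariant minimal hypersurface, with no condition on the non-principal orbits.
The min-max is taken over finite chains of invariant sets, each step of which takes place in a thin tube around an orbit.
It directly produces a boundary that is either locally area minimizing everywhere, or smooth, minimal and stable outside three of the tubes.
Beyond basic facts on sets of finite perimeter, the proof uses only the regularity of area-minimizing boundaries and the Schoen-Simon theorem.
\end{abstract}

\maketitle

\section{Introduction}

Every closed Riemannian manifold of dimension $3\leq n+1\leq 7$ contains a closed smooth embedded minimal hypersurface, by the work of Almgren \cite{Alm}, Pitts \cite{Pit} and Schoen-Simon \cite{SS}.
Their proof has three stages.
A pull-tight procedure gives a stationary varifold.
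A combinatorial argument makes it almost minimizing in annuli.
Regularity is then proved by constructing replacements, classifying tangent cones, and gluing successive replacements.
De~Lellis-Tasnady \cite{DT} shortened the proof within this scheme.
Guaraco \cite{Gua} found another route through the Allen-Cahn equation, where regularity comes from the theorems of Hutchinson-Tonegawa \cite{HT}, Tonegawa-Wickramasekera \cite{TW} and Wickramasekera \cite{Wic}.

If a compact Lie group $G$ acts isometrically, one would like the hypersurface to be $G$-invariant.
After the announcement of Pitts-Rubinstein \cite{PR}, equivariant constructions were carried out by Ketover \cite{Ket} for finite groups in dimension $3$, and by Liu \cite{Liu} for connected groups.
Wang \cite[Theorem 1.1]{Wang} treated all compact groups of cohomogeneity at least $3$, assuming that the non-principal orbits form a smooth submanifold of dimension at most $n-2$.
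He later removed this assumption \cite{Wang2,Wang3}.
These proofs make each of the three stages equivariant.
The shortest earlier route known to us is that of Caju-Gaspar-Marx-Kuo \cite{CGM}, who construct invariant Allen-Cahn solutions of bounded equivariant index and then apply \cite{HT,TW,Wic}.

The purpose of this paper is to prove the existence theorem without either framework.

\begin{theorem}\label{main.thm}
Let $2\leq n\leq 6$, and let a compact Lie group $G$ act isometrically on a closed Riemannian manifold $M^{n+1}$ with ${\rm Cohom}(G)\geq 3$.
Then $M$ contains a nonempty closed smooth embedded minimal hypersurface $\Sigma$ with $g\cdot\Sigma=\Sigma$ for all $g\in G$.
\end{theorem}

Here is the argument.
Cover $M$ by finitely many thin tubes around orbits.
A \emph{move} changes an invariant set in an arbitrary way inside one tube.
Let $W$ be the infimum of the levels of perimeter at which one can pass from $\emptyset$ to $M$ by moves.
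If some set of perimeter $W$ is locally minimizing, its boundary is the desired hypersurface.
Otherwise every set near the level $W$ can be lowered by a definite amount in one move.
By lowering all members of nearly optimal chains, we find two neighbors $E,F$ whose lowered versions $X,Y$ cannot be joined below the level $W$.
These four sets agree outside three tubes.
A small improvement of $E$ away from these tubes could be made on all four sets at once, and would join $X$ to $Y$ below $W$.
So there is no such improvement, and $\partial E$ is smooth, minimal and stable there.
Finally, we let the tubes shrink.

Since the construction yields exact minimizers, it needs no pull-tight, almost minimizing varifolds, gluing of replacements, phase transitions or index estimates.
We quote no min-max theorem and nothing about the structure of $M/G$.
The only substantial inputs are the classical Theorems \ref{Thm:minimizer} and \ref{Thm:SS}, which involve no group, and on which the earlier approaches also rest.
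For trivial $G$ we obtain a proof of the Almgren-Pitts theorem in these dimensions.
We do not address the multi-parameter results of \cite{Wang,CGM}, nor do we claim that $\Sigma$ realizes the width.

Several ingredients have precedents.
Lowering a sweepout by local replacement goes back to Birkhoff \cite{Bir}, and discrete sweepouts to Almgren \cite{Alm}.
That deformations with disjoint supports can be performed together is the basis of Pitts' combinatorial argument \cite{Pit}; our way of using this was suggested by Newman's diamond lemma \cite{New}.
Cutting and pasting of sweepouts by sets is central in Chambers-Liokumovich \cite{CL}.
The averaging in Lemma \ref{Lem:average} is the one used in \cite{Liu,Wang}, and the first variation estimate in Lemma \ref{Lem:remove} is in the spirit of Harvey-Lawson \cite{HL}.
Obtaining stability away from finitely many points or orbits, and then removing them, is also the last step in \cite{Gua,CGM}.

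\medskip
\noindent\textit{Outline.}
Section \ref{Sec:prelim} fixes notations, states the quoted theorems and proves three lemmas on the action.
Section \ref{Sec:chain} introduces chains and proves an interpolation inequality.
Section \ref{Sec:minimizing} contains the min-max argument, and Theorem \ref{main.thm} is proved in Section \ref{Sec:proof}.

\section{Preliminary}\label{Sec:prelim}

Throughout, $M$ and $G$ are as in Theorem \ref{main.thm}.
The assumption on the cohomogeneity means that every orbit is a compact submanifold of codimension at least $3$.
We may assume that $M$ is connected: otherwise, work in one component with its stabilizer, and take the union of the $G$-translates of the resulting hypersurface.

\subsection{Basic notations}
We identify measurable sets that differ by a null set, and write:
\begin{itemize}
\item $B^G_r(p)$: the open tube $\{x:\dist(x,G\cdot p)<r\}$;
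\item $|E|$, $E\sd F$: the volume of $E$, and the symmetric difference of $E$ and $F$;
\item $E\Subset U$: the set $E$ is contained in a compact subset of $U$;
\item $\mu_E:=|D\chi_E|$ and $P(E):=\mu_E(M)$: the perimeter measure and the perimeter;
\item $\partial E:=\spt\mu_E$, outside of which $\chi_E$ is locally constant;
\item $\CG$: the $G$-invariant sets of finite perimeter, with the metric $|E\sd F|$.
\end{itemize}
We use the following standard facts (see \cite[Chapter 3]{AFP}).
\begin{itemize}
\item[(P1)] \emph{Compactness.} A sequence $E_k\in\CG$ with bounded perimeters has a subsequence along which $E_k\to E\in\CG$ and $\mu_{E_k}$ converges weakly to a measure $\mu\geq\mu_E$.
\item[(P2)] \emph{Locality.} If $E=F$ in an open set $U$, then $\mu_E=\mu_F$ in $U$.
\item[(P3)] \emph{Co-area.} If $u\in BV(M)$ and $0\leq u\leq 1$, then $|Du|(M)=\int_0^1P(\{u>t\})\,dt$. Hence $P(\{u>t\})\leq|Du|(M)$ for some $t\in(0,1)$.
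\item[(P4)] \emph{Isoperimetry.} $P(E)\geq c_M\min\{|E|,|M\setminus E|\}$ for a constant $c_M>0$.
\end{itemize}

\begin{definition}
A set $E$ of finite perimeter is \emph{minimizing} in an open set $U$ if $P(E)\leq P(S)$ whenever $S\sd E\Subset U$.
If $E$ and $U$ are invariant and this holds for all such $S\in\CG$, then $E$ is \emph{$G$-minimizing} in $U$.
\end{definition}

\subsection{Classical regularity results}
An embedded minimal hypersurface $\Sigma$ is called \emph{stable} if
\begin{equation}\label{Eq:stable}
\int_\Sigma\big(|A|^2+{\rm Ric}(\nu,\nu)\big)f^2\leq\int_\Sigma|\nabla f|^2\qquad\text{for all } f\in C_c^\infty(\Sigma),
\end{equation}
where $A$ is the second fundamental form and $\nu$ is a local unit normal.
For two-sided $\Sigma$, this is the nonnegativity of the second variation.
Recall that $2\leq n\leq 6$.

\begin{theorem}[Regularity of minimizers, see {\cite[\S 37]{Sim}}]\label{Thm:minimizer}
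If $E$ is minimizing in an open set $U\subset M$, then $\partial E\cap U$ is a smooth, properly embedded, two-sided minimal hypersurface of $U$, and $\mu_E=\mH^n\llcorner\partial E$ in $U$.
\end{theorem}

\begin{theorem}[Schoen-Simon {\cite[Theorems 2, 3 and Corollary 1]{SS}}]\label{Thm:SS}
Let $U\subset M$ be open.
\begin{itemize}
\item[(i)] A sequence of properly embedded two-sided stable minimal hypersurfaces of $U$ with bounded areas has a subsequence converging locally smoothly, with finite multiplicity, to a properly embedded minimal hypersurface $\Sigma$ of $U$, possibly empty.
\item[(ii)] Let $\Sigma\subset U$ be an embedded two-sided stable minimal hypersurface of finite area.
Suppose that $\int_\Sigma\Div_\Sigma V=0$ for all smooth vector fields $V$ compactly supported in $U$, and that $\mH^{n-2}(U\cap\overline\Sigma\setminus\Sigma)<\infty$.
Then $\overline\Sigma\cap U$ is a smooth embedded minimal hypersurface.
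\end{itemize}
\end{theorem}

For this form of the Schoen-Simon theorem, with a singular set of finite $\mH^{n-2}$-measure, see also the introductions of \cite{Wic} and \cite{Bel}.
In (i), $\Sigma$ consists of the limits in $U$ of points of the converging hypersurfaces.
The area bound and \eqref{Eq:stable} pass to $\Sigma$ by smooth convergence.

\subsection{$G$-invariant sets and tubes}

\begin{lemma}[Averaging]\label{Lem:average}
If $E$ is $G$-minimizing in $U$, then $E$ is minimizing in $U$.
\end{lemma}

\begin{proof}
Suppose $S\sd E$ lies in a compact set $K\subset U$.
Let $u(x):=\int_G\chi_S(g\cdot x)\,dg$, where $dg$ is the Haar probability measure.
Then $u$ is invariant, and $u=\chi_E$ outside the compact set $G\cdot K\subset U$.
Since $G$ acts by isometries, $|Du|(M)\leq P(S)$.
By (P3), some $S'=\{u>t\}\in\CG$ satisfies $S'\sd E\Subset U$ and $P(S')\leq P(S)$.
Hence $P(E)\leq P(S')\leq P(S)$.
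\end{proof}

In the rest of this section, $Z$ is a nonempty finite union of orbits and $\rho:=\dist(\cdot,Z)$.
Near $Z$, the vector field $\xi:=\nabla(\rho^2/2)$ is smooth and invariant.
At a point of $Z$, the derivative $\nabla\xi$ is the orthogonal projection onto the normal space.
This space has dimension at least $3$, so the trace of $\nabla\xi$ on any hyperplane is at least $2$.
We can therefore fix $\rho_0=\rho_0(Z)>0$ such that $\{\rho<2\rho_0\}$ is a tubular neighborhood of $Z$, on which
\begin{equation}\label{Eq:convex}
\Div_\Pi\xi\geq\tfrac32\qquad\text{for every tangent hyperplane }\Pi.
\end{equation}
The open set $\{\rho>\rho_0\}$ is diffeomorphic to $M\setminus Z$, and hence is connected.

\begin{lemma}[Contracting a tube]\label{Lem:contract}
If $X\in\CG$ and $X\subset\{\rho\leq\rho_0\}$, then $X$ is joined to $\emptyset$ by a continuous path in $\CG$ along which the perimeter is at most $P(X)$.
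\end{lemma}

\begin{proof}
Let $\Psi_s$, $s\geq0$, be the flow of $-\xi$.
It is equivariant, and $P(\Psi_s(X))$ is nonincreasing by \eqref{Eq:convex} and the first variation formula.
Moreover, $\Psi_s(X)\subset\{\rho\leq e^{-s}\rho_0\}$ tends to $\emptyset$ as $s\to\infty$.
\end{proof}

\begin{lemma}[Removing orbits]\label{Lem:remove}
If $\Sigma$ is a properly embedded stable minimal hypersurface of $M\setminus Z$ with finite area, then $\overline\Sigma$ is a closed smooth embedded minimal hypersurface of $M$.
\end{lemma}

\begin{proof}
By \eqref{Eq:convex}, on $\Sigma\cap\{\rho<2\rho_0\}$ we have
\[
\Div_\Sigma\nabla\rho=\frac{\Div_\Sigma\xi-|\nabla^\Sigma\rho|^2}{\rho}\geq\frac1{2\rho}.
\]
For small $t>0$, take a smooth $h:\mathbb R\to[0,1]$ supported in $[t,\rho_0]$, with $h=1$ on $[2t,\rho_0/2]$ and $h'\geq-4/\rho_0$.
The first variation of $\Sigma$ along $h(\rho)\nabla\rho$ vanishes, so
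\[
\int_\Sigma\frac{h(\rho)}{2\rho}\leq-\int_\Sigma h'(\rho)\,|\nabla^\Sigma\rho|^2\leq\frac4{\rho_0}\mH^n(\Sigma).
\]
Letting $t\to0$ gives $\int_\Sigma\rho^{-1}<\infty$.
Therefore $\mH^n(\Sigma\cap\{\rho<2t\})=o(t)$.

Let $V$ be a smooth vector field on $M$.
Take a cut-off function $\zeta_t$ that vanishes on $\{\rho\leq t\}$, equals $1$ on $\{\rho\geq2t\}$, and satisfies $|\nabla\zeta_t|\leq2/t$.
Then $\int_\Sigma\Div_\Sigma(\zeta_tV)=0$, and the area estimate gives $\int_\Sigma\Div_\Sigma V=0$ in the limit.

Finally, let $U$ be a small ball centered on $Z$.
Since $Z$ has codimension at least $3$, the set $U\setminus Z$ is simply connected, so $\Sigma\cap U$ is two-sided.
Also $\overline\Sigma\setminus\Sigma\subset Z$ and $\mH^{n-2}(Z)<\infty$.
Thus Theorem \ref{Thm:SS}(ii) applies in $U$.
\end{proof}

\section{Equivariant Chains and Interpolation Results}\label{Sec:chain}

\subsection{Chains and width}
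Given $r>0$, fix points $p_1,\dots,p_m$ such that the tubes $B_j:=B^G_r(p_j)$ cover $M$, and put $T_j:=B^G_{2r}(p_j)$.
Let $\phi_j:M\to[0,1]$ be an invariant $\frac1r$-Lipschitz function, equal to $1$ on $B_j$ and to $0$ outside $T_j$.
For example, one can truncate $2-\dist(\cdot,G\cdot p_j)/r$.

\begin{definition}[Width]
Two sets $E,F\in\CG$ \emph{differ by a move} if $E\sd F\subset T_j$ for some $j$; we allow $E=F$.
A \emph{chain} is a finite sequence in $\CG$ whose consecutive members differ by a move.
Define
\[
\bL_r(E,F):=\inf\Big\{\max_iP(E_i): E=E_0,E_1,\dots,E_N=F\text{ is a chain}\Big\}.
\]
The \emph{width} at scale $r$ is $W_r:=\bL_r(\emptyset,M)$.
\end{definition}

The function $\bL_r$ is symmetric, and is unchanged when both sets are replaced by their complements.
Concatenation of chains gives
\begin{equation}\label{Eq:ultra}
\bL_r(E,F)\leq\max\{\bL_r(E,H),\bL_r(H,F)\}.
\end{equation}

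\subsection{Interpolation results}

\begin{lemma}[Pasting $F$ into $E$]\label{Lem:paste}
For $E,F\in\CG$ and $1\leq j\leq m$, there exists $H\in\CG$ with $H\sd E\subset T_j$, $H\sd F\subset(E\sd F)\setminus B_j$, and
\begin{equation}\label{Eq:paste}
P(H)\leq P(E)+\int\phi_j\,d\mu_F-\int\phi_j\,d\mu_E+\frac1r\,\big|(E\sd F)\setminus B_j\big|.
\end{equation}
\end{lemma}

\begin{proof}
The function $u:=\phi_j\chi_F+(1-\phi_j)\chi_E$ is invariant.
It equals $\chi_E$ outside $T_j$, and equals $\chi_F$ outside $(E\sd F)\setminus B_j$.
Since
\[
Du=\phi_jD\chi_F+(1-\phi_j)D\chi_E+(\chi_F-\chi_E)\nabla\phi_j,
\]
the right side of \eqref{Eq:paste} bounds $|Du|(M)$.
Take $H=\{u>t\}$ as in (P3).
\end{proof}

\begin{lemma}[Interpolation]\label{Lem:interpolation}
Let $C_r:=m/r$. For all $E,F\in\CG$,
\[
\bL_r(E,F)\leq\max\{P(E),P(F)\}+C_r|E\sd F|.
\]
\end{lemma}

\begin{proof}
Starting from $(E_0,F_0):=(E,F)$, we define pairs $(E_j,F_j)$ for $j=1,\dots,m$.
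If $\int\phi_j\,d\mu_{F_{j-1}}\leq\int\phi_j\,d\mu_{E_{j-1}}$, let $E_j$ be obtained by pasting $F_{j-1}$ into $E_{j-1}$ in $T_j$, and let $F_j:=F_{j-1}$.
Otherwise do the same with the roles of the two sets exchanged.
In either case $E_j\sd F_j\subset(E_{j-1}\sd F_{j-1})\setminus B_j$, and by \eqref{Eq:paste} neither perimeter increases by more than $|E\sd F|/r$.
The tubes $B_j$ cover $M$, so $E_m=F_m$.
The chain $E_0,\dots,E_m,F_{m-1},\dots,F_0$ gives the inequality.
\end{proof}

\begin{corollary}\label{Cor:path}
If $\{E_t\}_{t\in[0,1]}$ is a continuous path in $\CG$, then $\bL_r(E_0,E_1)\leq\sup_tP(E_t)$ for every $r>0$.
\end{corollary}

\begin{proof}
Subdivide the path so that consecutive sets are at distance less than $\delta$.
Apply Lemma \ref{Lem:interpolation} and \eqref{Eq:ultra}, and let $\delta\to0$.
\end{proof}

\begin{proposition}[Bounds of the width]\label{Prop:width}
There exist $r_0,\Lambda>0$ such that $0<W_r\leq\Lambda$ for all $r\in(0,r_0)$.
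\end{proposition}

\begin{proof}
Orbits are null sets, so each orbit has an invariant open neighborhood of volume less than $|M|/3$.
These neighborhoods cover $M$.
If $2r$ is less than a Lebesgue number of this cover, then every $T_j$ lies in one of them, and a move changes the volume by less than $|M|/3$.
Every chain from $\emptyset$ to $M$ then has a member with volume in $[|M|/3,2|M|/3]$.
By (P4), $W_r\geq c_M|M|/3$.

For the upper bound, fix $p\in M$, and let $N$ be the unit normal bundle of $G\cdot p$, a compact $n$-manifold.
The level set $\{\dist(\cdot,G\cdot p)=t\}$ lies in the image of $N$ under $v\mapsto\exp(tv)$.
These maps are uniformly Lipschitz for $0\leq t\leq\operatorname{diam}M$, so all level sets have $\mH^n$-measure at most some constant $\Lambda$.
Hence $t\mapsto B^G_t(p)$ is a continuous path from $\emptyset$ to $M$ with perimeters at most $\Lambda$.
Now apply Corollary \ref{Cor:path}.
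\end{proof}

\section{Existence of $G$-Minimizing Sets}\label{Sec:minimizing}

In this section $r\in(0,r_0)$ is fixed, and we write $\bL=\bL_r$ and $W=W_r$.
We assume that
\begin{equation}\label{Eq:assume}
\text{no $E\in\CG$ with $P(E)=W$ is $G$-minimizing in each of $B_1,\dots,B_m$.}
\end{equation}

\begin{lemma}[Uniform decrease]\label{Lem:decrease}
There exists $\epsilon\in(0,W)$ such that every $E\in\CG$ with $P(E)\leq W+\epsilon$ differs by a move from a set of perimeter at most $W-\epsilon$.
\end{lemma}

\begin{proof}
Otherwise, for all large $k$ there is a set $E_k$ with $P(E_k)\leq W+\frac1k$, such that $P(H)>W-\frac1k$ for every $H$ differing from $E_k$ by a move.
In particular $P(E_k)\to W$.
By (P1), we may assume that $E_k\to E$ and $\mu_{E_k}\to\mu\geq\mu_E$, where $\mu(M)=W$.

Let $S\in\CG$ satisfy $S\sd E\Subset B_j$.
Pasting $S$ into $E_k$ in $T_j$ is a move, so \eqref{Eq:paste} gives
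\[
W-\frac1k<W+\frac1k+\int\phi_j\,d\mu_S-\int\phi_j\,d\mu_{E_k}+\frac1r|E_k\sd E|.
\]
In the limit we obtain
\begin{equation}\label{Eq:limit}
\int\phi_j\,d\mu\leq\int\phi_j\,d\mu_S.
\end{equation}
Taking $S=E$ and using $\mu\geq\mu_E$, we see that $\mu=\mu_E$ in each $B_j$.
Hence $\mu=\mu_E$ and $P(E)=W$.
For general $S$, the measures $\mu_S$ and $\mu_E$ agree outside $B_j$, while $\phi_j=1$ on $B_j$.
So \eqref{Eq:limit} says that $P(E)\leq P(S)$.
This contradicts \eqref{Eq:assume}.
\end{proof}

\begin{proposition}[A critical chain of three moves]\label{Prop:critical}
There is a chain $X,E,F,Y$ such that
\begin{itemize}
\item[(i)] $P(E),P(F)\leq W$ and $P(X),P(Y)\leq W-\epsilon$;
\item[(ii)] $\bL(X,Y)\geq W$.
\end{itemize}
\end{proposition}

\begin{proof}
For an integer $k>1/\epsilon$, take a chain $\emptyset=E_0,\dots,E_N=M$ with perimeters at most $W+\frac1k$.
By Lemma \ref{Lem:decrease}, each $E_i$ differs by a move from a set $X_i$ with $P(X_i)\leq W-\epsilon$.
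We may take $X_0=\emptyset$ and $X_N=M$.
Since $\bL(X_0,X_N)=W$, inequality \eqref{Eq:ultra} gives an index $i$ with $\bL(X_{i-1},X_i)\geq W$.
Denote the chain $X_{i-1},E_{i-1},E_i,X_i$ by $X^k,E^k,F^k,Y^k$.

Pass to a subsequence along which the three moves take place in tubes independent of $k$, and the four sets converge to $X,E,F,Y$.
The limits form a chain, and (i) holds by (P1).
For large $k$, Lemma \ref{Lem:interpolation} gives
\[
\bL(X^k,X)\leq W-\epsilon+C_r|X^k\sd X|<W,
\]
and likewise $\bL(Y,Y^k)<W$.
As $\bL(X^k,Y^k)\geq W$, (ii) follows from \eqref{Eq:ultra}.
\end{proof}

Let $T$ be the union of the three tubes in which these moves take place.
The sets $X,E,F,Y$ then agree outside $T$.
The following proposition is the main step of the proof.

\begin{proposition}[Minimality outside three tubes]\label{Prop:minimizing}
The set $E$ is $G$-minimizing in every invariant open set $U\subset M\setminus\overline T$ with $|U|<\epsilon/C_r$.
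\end{proposition}

\begin{proof}
Suppose that $S\in\CG$, that $S\sd E$ lies in a compact set $K\subset U$, and that $\gamma:=P(E)-P(S)>0$.
We make the same change in all four sets: for $D\in\{X,E,F,Y\}$, let
\[
D^*:=D\sd(S\sd E).
\]
In $M\setminus K$ we have $D^*=D$ and $S=E$.
In $M\setminus\overline T$ we have $D^*=S$ and $D=E$.
These two open sets cover $M$, so (P2) gives $\mu_{D^*}-\mu_D=\mu_S-\mu_E$.
Thus $P(D^*)=P(D)-\gamma<W$.

The operation $D\mapsto D^*$ preserves symmetric differences.
So $X^*,E^*,F^*,Y^*$ is a chain, and $\bL(X^*,Y^*)<W$.
By Lemma \ref{Lem:interpolation},
\[
\bL(X,X^*)\leq W-\epsilon+C_r|U|<W,
\]
and likewise $\bL(Y^*,Y)<W$.
Now \eqref{Eq:ultra} gives $\bL(X,Y)<W$, contradicting Proposition \ref{Prop:critical}(ii).
\end{proof}

\begin{corollary}[Regularity and stability]\label{Cor:stable}
The set $\Gamma:=\partial E\setminus\overline T$ is a smooth, properly embedded, two-sided, $G$-invariant stable minimal hypersurface of $M\setminus\overline T$, with area at most $\Lambda$.
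\end{corollary}

\begin{proof}
Let $K\subset M\setminus\overline T$ be a compact invariant null set.
For small $\delta$, the $\delta$-neighborhood of $K$ is invariant, misses $\overline T$, and has volume less than $\epsilon/C_r$.
By Proposition \ref{Prop:minimizing} and Lemma \ref{Lem:average}, $E$ is minimizing in this neighborhood.

Taking for $K$ an arbitrary orbit in $M\setminus\overline T$, we obtain from Theorem \ref{Thm:minimizer} that $\Gamma$ is smooth, properly embedded and minimal, with area at most $P(E)\leq\Lambda$.
It is invariant and two-sided because it bounds $E$.

Given $f\in C^\infty_c(\Gamma)$, take $K=G\cdot\spt f$, which is a compact subset of $\Gamma$ and hence null.
Extend $f\nu$ to a vector field compactly supported in the above neighborhood of $K$.
Its flow cannot decrease $P(E)$, so the second variation is nonnegative.
This is \eqref{Eq:stable}.
\end{proof}

\section{Proof of the Main Theorem}\label{Sec:proof}

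\begin{proof}[Proof of Theorem \ref{main.thm}]
Suppose first that \eqref{Eq:assume} fails for some $r\in(0,r_0)$.
Then some $E\in\CG$ with $P(E)=W_r>0$ is $G$-minimizing in every $B_j$.
By Lemma \ref{Lem:average} and Theorem \ref{Thm:minimizer}, $\partial E$ is the required hypersurface.

Otherwise, apply Section \ref{Sec:minimizing} at scales $r_k\to0$.
We obtain chains $X_k,E_k,F_k,Y_k$, unions $T^k$ of three tubes of radius $2r_k$, and hypersurfaces $\Gamma_k=\partial E_k\setminus\overline{T^k}$.
After passing to a subsequence, the three center points of the tubes converge.
Let $Z$ be the union of the orbits of their limits, and let $\rho$ and $\rho_0$ be as in Section \ref{Sec:prelim}.
Then $\overline{T^k}\subset\{\rho\leq s_k\}$ for some $s_k\to0$.

We claim that $\Gamma_k$ meets $\{\rho>\rho_0\}$ whenever $s_k<\rho_0$.
If not, $\chi_{E_k}$ is constant on the connected open set $\{\rho>\rho_0\}$, on which the four sets agree.
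After replacing all four by their complements if necessary, we have $X_k,Y_k\subset\{\rho\leq\rho_0\}$.
By Lemma \ref{Lem:contract} and Corollary \ref{Cor:path},
\[
\bL_{r_k}(X_k,Y_k)\leq\max\{\bL_{r_k}(X_k,\emptyset),\bL_{r_k}(\emptyset,Y_k)\}\leq\max\{P(X_k),P(Y_k)\}<W_{r_k}.
\]
This contradicts Proposition \ref{Prop:critical}(ii) and proves the claim.

By Corollary \ref{Cor:stable}, we can apply Theorem \ref{Thm:SS}(i) in each of the open sets $\{\rho>1/i\}$, $i\in\mathbb N$.
A diagonal subsequence of $\Gamma_k$ converges to a properly embedded stable minimal hypersurface $\Gamma$ of $M\setminus Z$ with area at most $\Lambda$.
It is $G$-invariant because every $\Gamma_k$ is.
It is nonempty by the claim, since $\{\rho\geq\rho_0\}$ is a compact subset of $M\setminus Z$.
By Lemma \ref{Lem:remove}, $\Sigma:=\overline\Gamma$ is a closed smooth embedded $G$-invariant minimal hypersurface of $M$.
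\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} F.~J. Almgren, \emph{The theory of varifolds}, mimeographed notes, Princeton, 1965.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Bel} C. Bellettini, \emph{Extensions of Schoen-Simon-Yau and Schoen-Simon theorems via iteration \`a la De Giorgi}, arXiv:2310.01340.

\bibitem{Bir} G.~D. Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

\bibitem{CGM} R. Caju, P. Gaspar and J. Marx-Kuo, \emph{Equivariant Allen-Cahn solutions and the existence of cohomogeneity $2$ minimal surfaces}, arXiv:2607.21789.

\bibitem{CL} G.~R. Chambers and Y. Liokumovich, \emph{Existence of minimal hypersurfaces in complete manifolds of finite volume}, Invent. Math. \textbf{219} (2020), 179--217.

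\bibitem{DT} C. De~Lellis and D. Tasnady, \emph{The existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{95} (2013), 355--388.

\bibitem{Gua} M.~A.~M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. \textbf{108} (2018), 91--133.

\bibitem{HL} R. Harvey and H.~B. Lawson, \emph{Extending minimal varieties}, Invent. Math. \textbf{28} (1975), 209--226.

\bibitem{HT} J.~E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem{Ket} D. Ketover, \emph{Equivariant min-max theory}, arXiv:1612.08692.

\bibitem{Liu} Z. Liu, \emph{The existence of embedded $G$-invariant minimal hypersurface}, arXiv:1812.02315.

\bibitem{New} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

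\bibitem{Pit} J.~T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{PR} J.~T. Pitts and J.~H. Rubinstein, \emph{Equivariant minimax and minimal surfaces in geometric three-manifolds}, Bull. Amer. Math. Soc. \textbf{19} (1988), 303--309.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals-Cahn-Hilliard theory}, J. Reine Angew. Math. \textbf{668} (2012), 191--210.

\bibitem{Wang} T. Wang, \emph{Min-max theory for $G$-invariant minimal hypersurfaces}, arXiv:2009.10995.

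\bibitem{Wang2} T. Wang, \emph{Min-max theory for free boundary $G$-invariant minimal hypersurfaces}, arXiv:2208.07187.

\bibitem{Wang3} T. Wang, \emph{Equivariant Morse index of min-max $G$-invariant minimal hypersurfaces}, arXiv:2210.07638.

\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension $1$ integral varifolds}, Ann. of Math. \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
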